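\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\osc}{\operatorname*{osc}}

\title[Dunkl heat equations with measurable coefficients]
{Harnack inequality and heat kernel bounds for Dunkl heat equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08, 35B65; Secondary 33C52, 42B35}
\keywords{Dunkl heat equation, measurable coefficients, Harnack inequality, heat kernel, maximal regularity}

\begin{document}

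\begin{abstract}
We prove the theorems of Nash, Moser and Aronson for Dunkl heat equations whose diffusion matrix and reflection rates are merely measurable in space and time. The root system is arbitrary, and neither the coefficients nor the solutions need be invariant under its reflection group. The Harnack inequality holds on Euclidean balls and compares reflected balls with an optimal factor. The same factor gives two-sided bounds for the fundamental solution. These bounds characterize our operators among generators of conservative symmetric Markov semigroups. For time-independent coefficients we deduce global-in-time maximal regularity in BMO.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:1}

For a uniformly parabolic equation
$$
 \partial_tu-\operatorname{div}(A(x,t)\nabla u)=0
$$
with real, bounded, measurable coefficients, the basic properties of the heat equation survive. Solutions are H\"older continuous by the theorem of Nash \cite{Na}, proved independently in the elliptic case by De Giorgi \cite{DG}. Nonnegative solutions satisfy Moser's Harnack inequality \cite{Mo}. The fundamental solution obeys Aronson's two-sided Gaussian bounds \cite{Ar}. These results are the starting point for quasilinear equations and for harmonic analysis with rough coefficients.

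We establish this theory in the Dunkl setting. Fix a reduced root system $R\subset\R^N$ with positive roots $R_+$, reflections $\sigma_\alpha$ and reflection group $G$. The hyperplanes $\alpha^\perp$ are called mirrors. Let $\kappa$ be a $G$-invariant multiplicity function. We take $\kappa>0$, since roots of multiplicity zero can be deleted. Put
$$
 w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)},\qquad
 d\mu=w\,dx,\qquad \ell_\alpha(x)=\|x-\sigma_\alpha x\|,
$$
and write $V(x,r)=\mu(B(x,r))$ and $d(x,y)=\min_{g\in G}\|gx-y\|$. We study
\begin{equation}\label{e:pde}
 \partial_tu=Lu,\qquad
 Lu=\frac1w\operatorname{div}\bigl(wA(x,t)\nabla u\bigr)
 -2\sum_{\alpha\in R_+}b_\alpha(x,t)\frac{u-u\circ\sigma_\alpha}{\ell_\alpha^2}.
\end{equation}
The coefficients are real and measurable, and for some $M\geq1$,
\begin{equation}\label{e:ell}
 \langle A\xi,\xi\rangle\geq M^{-1}\|\xi\|^2,\qquad \|A\|\leq M,\qquad
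 M^{-1}\leq b_\alpha=b_\alpha\circ\sigma_\alpha\leq M.
\end{equation}
The matrix $A$ need not be symmetric. The identity for $b_\alpha$ is a normalization of the energy form \eqref{e:form}, and no $G$-invariance is assumed. The Dunkl Laplacian $\Delta_\kappa$ is the case $A=I$, $b_\alpha=2\kappa(\alpha)$.

For $\Delta_\kappa$ itself, Anker, Dziuba\'nski and Hejna \cite{ADH} proved Gaussian upper bounds in $d(x,y)$ and lower bounds in $\|x-y\|$. Dziuba\'nski and Hejna found additional Euclidean decay \cite{DH1} and then matching two-sided bounds \cite{DH2}. Their proofs use exact formulas for the heat kernel. It is reported in \cite{DH2} that Hebisch announced a proof of the bound in \cite{DH1} by a Poincar\'e inequality. Gallardo and Rejeb \cite{GR} proved a Harnack inequality for Dunkl harmonic functions. Li and Qian \cite{LQ} obtained a parabolic one for global solutions when $G=\mathbb Z_2^N$.

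Equation \eqref{e:pde} describes a diffusion with jumps. The Harnack inequalities of \cite{CK,CKW} for such processes require a jump density, whereas here each point jumps to finitely many others. For singular jump measures, weak Harnack inequalities and H\"older estimates are known under tail conditions \cite{Liu}, but the full Harnack inequality can fail \cite{BC,KW}.

The size of the coupling between $x$ and $gx$ at scale $r$ turns out to be
\begin{equation}\label{e:lam}
 \Lambda_r(x,g)=\max\prod_{j=1}^m\left(1+\frac{\|x_j-x_{j-1}\|}{r}\right)^{-2},
 \qquad x_0=x,\quad x_j=\sigma_{\alpha_j}x_{j-1}.
\end{equation}
The maximum is over all factorizations $g=\sigma_{\alpha_m}\cdots\sigma_{\alpha_1}$, and $\Lambda_r(x,\mathrm{id})=1$. For $G=\mathbb Z_2^N$, this is the product of $(1+2|x_i|/r)^{-2}$ over the coordinates reversed by $g$.

For $B=B(x_0,r)$ and $a>0$, write $aB=B(x_0,ar)$, $gB=B(gx_0,r)$ and $\Orb(B)=\bigcup_{g\in G}gB$. Solutions are weak solutions, as defined in Section~\ref{s:weak}. Constants depend only on $N,R,\kappa,M$ and on the parameters shown as subscripts.

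\begin{theorem}\label{t:main}
There are $C>0$ and $\vartheta\in(0,1)$ such that the following holds. Let $B=B(x_0,r)$, and let $u$ solve \eqref{e:pde} in $\Orb(2B)\times(0,4r^2)$. Then $u$ has a continuous version, and for $x,y\in B$ and $s,t\in[3r^2,4r^2)$,
\begin{equation}\label{e:hol}
 |u(x,s)-u(y,t)|\leq C\left(\frac{\|x-y\|+|t-s|^{1/2}}r\right)^{\vartheta}
 \max_{g\in G}\Bigl(\Lambda_r(x_0,g)\sup_{2gB\times(0,4r^2)}|u|\Bigr).
\end{equation}
If $u\geq0$, then for every $g\in G$,
\begin{equation}\label{e:har}
 \Lambda_r(x_0,g)\sup_{gB\times[r^2,2r^2]}u\leq C\inf_{B\times[3r^2,4r^2)}u.
\end{equation}
\end{theorem}

For $g=\mathrm{id}$, this is Moser's inequality on an arbitrary Euclidean ball, with no tail term. The theorem also applies to nonlinear equations. For example, if $\Phi\in C^1(\R)$ and $\Phi'\simeq1$, then $\partial_tu=\Delta_\kappa\Phi(u)$ has the form \eqref{e:pde} with
$$
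 A=\Phi'(u)I,\qquad
 b_\alpha=2\kappa(\alpha)\int_0^1\Phi'\bigl(\theta u+(1-\theta)u\circ\sigma_\alpha\bigr)\,d\theta.
$$

\begin{remark}
The equation must be imposed on the whole orbit of $2B$, even for $\Delta_\kappa$. Suppose it holds only on a ball far from the mirrors. The values of $u$ on a reflected ball then act as an arbitrary nonnegative source. A source close to a Dirac mass in space and time violates \eqref{e:har} with $g=\mathrm{id}$.
\end{remark}

We turn to the fundamental solution. Every pair of points can be written as $(gx,y)$ with $x$ and $y$ in one closed Weyl chamber, and then $d(x,y)=\|x-y\|$.

\begin{theorem}\label{t:ker}
Equation \eqref{e:pde} has a fundamental solution $p(t,x;s,y)$ with respect to $\mu$. It is continuous in $(x,y)$ and has integral one in each of these variables. If $x,y$ lie in one closed Weyl chamber, $g\in G$ and $r=\sqrt{t-s}>0$, then
\begin{equation}\label{e:two}
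 c\,\frac{\Lambda_r(x,g)}{V(x,r)}\,e^{-C\|x-y\|^2/r^2}
 \leq p(t,gx;s,y)\leq
 C\,\frac{\Lambda_r(x,g)}{V(x,r)}\,e^{-c\|x-y\|^2/r^2}.
\end{equation}
\end{theorem}

Taking $u(x,t)=p(t,x;0,gx_0)$ shows that the factor in \eqref{e:har} is optimal for every choice of coefficients. For $L=\Delta_\kappa$, we recover \cite[Theorem~1.1]{DH2} with the reflection factor written differently. We do not recover the Gaussian constants there, which are arbitrarily close to $1/4$.

In the symmetric case the class \eqref{e:pde} cannot be enlarged.

\begin{corollary}\label{c:conv}
Let $(P_t)$ be a strongly continuous symmetric Markov semigroup on $L^2(\mu)$ with $P_t1=1$. Then $P_{t-s}$ has a kernel satisfying \eqref{e:two}, with some constants, if and only if its generator has the form \eqref{e:pde}, \eqref{e:ell} with time-independent coefficients and symmetric $A$.
\end{corollary}

Our starting point was the recent theorem of Huo, Lee, Wen and Wu \cite{HLWW}. Using the kernel bounds of \cite{DH1}, they proved maximal regularity for $\Delta_\kappa$ in the seminorm
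$$
 \|f\|_*^2=\sup_B\frac1{\mu(B)}\int_0^\infty\!\int_B\bigl|f(x,t)-[f(t)]_B\bigr|^2\,d\mu(x)\,dt.
$$
Here $B$ runs over Euclidean balls, and $[v]_B$ is the $\mu$-average of $v$ over $B$. Their estimate needs no regularity of the coefficients.

\begin{theorem}\label{t:bmo}
Suppose that $A$ and $b_\alpha$ do not depend on time. Let $f$ be locally integrable on $\R^N\times[0,\infty)$ with $\|f\|_*<\infty$. Then the Duhamel integral $u(t)=\int_0^te^{(t-s)L}f(s)\,ds$ solves $\partial_tu-Lu=f$ with $u(0)=0$, and
$$
 \|\partial_tu\|_*+\|Lu\|_*\leq C\|f\|_*.
$$
\end{theorem}

One could instead insert coefficients between the Dunkl operators $T_j$ and consider $\sum T_ia_{ij}T_j$. That choice destroys the theory. Proposition~\ref{p:ex} gives unbounded stationary solutions with real symmetric coefficients, for every nonempty root system in dimension $N\geq3$.

The proofs use De Giorgi's iteration, Nash's logarithmic estimate as in \cite{FS}, and Davies's weights \cite{Da}. Two further observations deal with the reflections. First, after a bounded change of scale, each mirror either passes through the center of a given ball or lies far from it. Reflections of the first kind preserve radial cutoffs and behave like local terms. Second, the remaining reflections couple the functions $\Lambda_r(x_0,g)\,u\circ g$ with coefficients of size at most $Cr^{-2}$. This gives an upper estimate with weights $\Lambda_r$. Positivity spreads along an optimal chain in \eqref{e:lam} with the same weights, so the two estimates combine without loss. Passing to the vector $(u\circ g)_{g\in G}$ is akin to the chamber lifting of \cite{HLLSW}.

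Section~\ref{sec:2} develops the geometry. Theorem~\ref{t:main} is proved in Section~\ref{sec:3}, Theorem~\ref{t:ker} and its converse in Section~\ref{sec:4}, and Theorem~\ref{t:bmo} in Section~\ref{sec:5}. The counterexample is in Section~\ref{sec:6}.

\section{Reflection chains and adapted balls}\label{sec:2}

We shall often use the standard estimate
$$
 V(x,r)\simeq r^N\prod_{\alpha\in R_+}(|\langle\alpha,x\rangle|+r)^{2\kappa(\alpha)}.
$$
It shows that $\mu$ is doubling and that $V(y,r)\leq C(1+d(x,y)/r)^{\mathbf N}V(x,r)$, where $\mathbf N=N+2\sum_{\alpha\in R_+}\kappa(\alpha)$.

\subsection{Weak solutions}\label{s:weak}

Let $\delta_\alpha u=(u-u\circ\sigma_\alpha)/\ell_\alpha$ and $\Gamma(u)=\|\nabla u\|^2+\sum_{\alpha\in R_+}|\delta_\alpha u|^2$. The form of $-L$ is
\begin{equation}\label{e:form}
 \E_t(u,v)=\int\langle A\nabla u,\nabla v\rangle\,d\mu
 +\sum_{\alpha\in R_+}\int b_\alpha\,\delta_\alpha u\,\delta_\alpha v\,d\mu.
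\end{equation}
For $S\subset R_+$, we write $L^S$, $\E_t^S$ and $\Gamma^S$ when the sums are restricted to $\alpha\in S$.

Let $\F_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\int(u^2+\Gamma(u))\,d\mu)^{1/2}$. Then $\F=\F_0(\R^N)$ is the form domain of $\Delta_\kappa$. These spaces are preserved by multiplication by bounded Lipschitz functions, and by composition with Lipschitz functions vanishing at zero.

Let $\Omega$ be open and invariant under $\sigma_\alpha$ for $\alpha\in S$, and let $I$ be an open interval. A solution of $\partial_tu-L^Su=f$ in $\Omega\times I$ is a function $u$ such that, for all $\varphi\in C_c^\infty(\Omega)$,
$$
 \varphi u\in C(I;L^2(\mu))\cap L^2_{\mathrm{loc}}(I;\F),\qquad
 \frac d{dt}\int u\varphi\,d\mu+\E_t^S(u,\varphi)=\int f\varphi\,d\mu
$$
in distributions on $I$. Outside Section~\ref{sec:5}, all sources $f$ are locally square integrable. The class \eqref{e:pde}, \eqref{e:ell} is preserved by parabolic dilations and by $u\mapsto u\circ g$.

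By Lions's theorem \cite{Li}, the forms $\E_t$ on $\F$ generate a propagator $P(t,s)$ on $L^2(\mu)$. Its adjoint is the propagator for $A^{\mathsf T}$ and $b_\alpha$ with time reversed. Testing with $u_-$ and $(u-1)_+$ shows that $P(t,s)$ is positive and contractive on $L^\infty$. By duality it is contractive on $L^1$. The same facts hold for the Dirichlet propagator generated by $\E_t^S$ on $\F_0(\Omega)$, for the balls $\Omega$ used below.

\subsection{The reflection factor}

\begin{lemma}\label{l:lam}
Let $n=2|G|$. For $g,h\in G$ and $K\geq1$,
\begin{gather}
 \Lambda_r(x,hg)\geq\Lambda_r(x,g)\Lambda_r(gx,h),\qquad
 \Lambda_r(gx,g^{-1})=\Lambda_r(x,g),\label{e:l1}\\
 \Lambda_r(x',g)\leq\Bigl(1+\frac{2\|x-x'\|}r\Bigr)^n\Lambda_r(x,g),\qquad
 \Lambda_r\leq\Lambda_{Kr}\leq K^n\Lambda_r,\label{e:l2}\\
 \Bigl(1+\frac{2\|x-gx\|}r\Bigr)^{-n}\leq\Lambda_r(x,g)\leq\Bigl(1+\frac{\|x-gx\|}r\Bigr)^{-2}.\label{e:l3}
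\end{gather}
Moreover, $\Lambda_r(x,\sigma_\alpha)=(1+\ell_\alpha(x)/r)^{-2}$.
\end{lemma}

\begin{proof}
Concatenating and reversing chains gives \eqref{e:l1}. Deleting a loop from a factorization does not decrease the product. Hence the maximum is attained with $m<|G|$, and \eqref{e:l2} follows factor by factor. The triangle inequality gives the upper bound in \eqref{e:l3}. A chain of length one attains it when $g=\sigma_\alpha$.

For the lower bound we construct a chain. If $x_j\ne gx$, these two points of one orbit do not lie in a common closed chamber. Some mirror therefore separates them strictly. Reflecting $x_j$ in it strictly decreases the distance to $gx$, and the step has length at most $2\|x_j-gx\|\leq2\|x-gx\|$. We reach $gx$ in fewer than $|G|$ steps. The stabilizer of $gx$ is generated by the reflections it contains, so steps of length zero complete a factorization of $g$.
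\end{proof}

\subsection{Adapted balls}

Call $B=B(z,\rho)$ \emph{adapted} if every mirror that meets $8B$ contains $z$. For such a ball we always write
$$
 S=\{\alpha\in R_+:\langle\alpha,z\rangle=0\}.
$$
The balls $gB$ and the smaller concentric balls are also adapted. A function that is radial about $z$ is invariant under $\sigma_\alpha$ for $\alpha\in S$. For the other roots,
\begin{equation}\label{e:far}
 \ell_\alpha(x)\simeq\ell_\alpha(z)\geq16\rho,\qquad x\in5B,\quad\alpha\notin S.
\end{equation}

\begin{lemma}\label{l:cov}
There is $\varepsilon_0>0$ such that, for all $x\in\R^N$ and $r>0$, some adapted ball $B(z,\rho)$ satisfies $\varepsilon_0r\leq\rho\leq r$ and $\|x-z\|<\rho/4$.
\end{lemma}

\begin{proof}
There is $K\geq1$ such that the distance from any point to the intersection of a family of mirrors is at most $K$ times its largest distance to a member of the family. Put $r_j=(40K)^{-j}r$. One of the intervals $(9r_{j+1},9r_j]$, $0\leq j\leq|R_+|$, contains none of the numbers $\operatorname{dist}(x,\alpha^\perp)$. Take $\rho=r_j$. Let $z$ be the projection of $x$ onto the intersection of the mirrors within distance $9r_{j+1}$ of $x$, with $z=x$ if there are none. Then $\|x-z\|\leq9\rho/40$, and every other mirror is at distance greater than $8\rho$ from $z$.
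\end{proof}

\begin{lemma}\label{l:poin}
Let $B=B(z,\rho)$ be adapted and let $\nu=2/\mathbf N$. Then
\begin{equation}\label{e:fk}
 \int v^2\,d\mu\leq C\rho^2\left(\frac{\mu\{v\ne0\}}{\mu(B)}\right)^{\nu}\int\Gamma^S(v)\,d\mu,
 \qquad v\in\F_0(4B).
\end{equation}
If $\eta\in C_c^\infty(4B)$ is radially nonincreasing and equals one on $3B$, then
\begin{equation}\label{e:poin}
 \int\eta^2|v-[v]_B|^2\,d\mu\leq C\rho^2\int\eta^2\Gamma^S(v)\,d\mu,\qquad v\in\F.
\end{equation}
\end{lemma}

\begin{proof}
On $4B$, the weight $w$ is comparable to a constant multiple of the weight of the root system $S\cup(-S)$, by \eqref{e:far}. We may therefore replace $R_+$ by $S$ and assume that $B=B(0,1)$. The new homogeneous dimension $\mathbf N_S$ is at most $\mathbf N$.

The Dunkl heat kernel is bounded by $Ct^{-\mathbf N_S/2}$; see \cite[Section~4]{Ro}. The spectral theorem and the inequality $1\leq e^{-t\lambda}+t\lambda$ give
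$$
 \|v\|_2^2\leq Ct^{-\mathbf N_S/2}\mu\{v\ne0\}\|v\|_2^2+Ct\int\Gamma^S(v)\,d\mu.
$$
Choose $t$ so that the first coefficient is $1/2$. Since $\mu\{v\ne0\}\leq C$, this proves \eqref{e:fk}.

For \eqref{e:poin} we may take $v$ smooth. Let $D$ be the intersection of $B$ with an open chamber. For $x,y\in D$ and $0\leq\theta\leq1/2$, the point $x_\theta=(1-\theta)x+\theta y$ lies in $D$ and $w(x)\leq Cw(x_\theta)$. Integrate $\nabla v$ from $x$ to $x_{1/2}$, change variables from $x$ to $x_\theta$, and treat $y$ in the same way. This gives
$$
 \int_D|v-[v]_D|^2\,d\mu\leq C\int_D\|\nabla v\|^2\,d\mu.
$$
Also $|[v]_D-[v]_{\sigma_\alpha D}|^2\leq C\int_D|\delta_\alpha v|^2\,d\mu$, and any two chambers are joined by reflections. Thus the Poincar\'e inequality holds on $B$, and by scaling on every $aB$. In particular,
$$
 \int_{aB}|v-[v]_B|^2\,d\mu\leq C\int_{aB}\Gamma^S(v)\,d\mu,\qquad 3\leq a\leq4.
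$$
As in \cite{DK}, write $\eta^2$ as an average of the functions $\mathbf1_{aB}$ to obtain \eqref{e:poin}.
\end{proof}

\section{The Harnack inequality and H\"older continuity}\label{sec:3}

Until the proof of Theorem~\ref{t:main}, $B=B(z,\rho)$ is an adapted ball, and suprema and infima are essential ones. When $\rho=1$ we divide $\mu$ by a constant so that $\mu(B)=1$.

\subsection{Local boundedness and positivity}

Let $u$ solve $\partial_tu-L^Su=f$ in $4B\times I$, and let $\eta\in C_c^\infty(4B)$ be radial. Let $\Psi\in C^{1,1}(\R)$ be convex. Suppose that $H$ is Lipschitz and that $(H')^2\leq\Psi''$ and $(\Psi')^2\leq K^2\Psi''$ on an interval containing the range of $u$, for some function $K$. Then
\begin{equation}\label{e:en}
 \frac d{dt}\int\eta^2\Psi(u)\,d\mu+\frac1{2M}\int\eta^2\Gamma^S(H(u))\,d\mu
 \leq\int\bigl(2M^3\|\nabla\eta\|^2K(u)^2+\eta^2\Psi'(u)f\bigr)\,d\mu.
\end{equation}
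To see this, test with $\eta^2\Psi'(u)$, using the usual mollification in time. Young's inequality handles the gradient terms. For $\alpha\in S$, the invariance of $\eta$ and the Cauchy--Schwarz inequality give
$$
 \delta_\alpha u\;\delta_\alpha(\eta^2\Psi'(u))
 =\eta^2\,\delta_\alpha u\;\delta_\alpha(\Psi'(u))\geq\eta^2|\delta_\alpha(H(u))|^2.
$$
One admissible choice is $\Psi=F^2/2$ and $H=K=F$, where $F\geq0$ is convex and Lipschitz with $F^2\in C^{1,1}$.

\begin{lemma}\label{l:dg}
Let $\rho=1$. Let $(v_i)$ be a family of at most $|G|$ nonnegative functions with the regularity of solutions in $4B\times I$. Suppose that, for all $l\geq0$ and all radial $\eta\in C_c^\infty(4B)$,
\begin{equation}\label{e:dg}
\begin{split}
 &\sum_i\left(\frac d{dt}\int\eta^2(v_i-l)_+^2\,d\mu+c\int\eta^2\Gamma^S((v_i-l)_+)\,d\mu\right)\\
 &\hspace{5cm}\leq C\sum_i\int_{\{v_i>l\}}(\eta^2+\|\nabla\eta\|^2)v_i^2\,d\mu.
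\end{split}
\end{equation}
If $a\in\{1,2\}$, $0<\theta\leq1$ and $[t-\theta,t]\subset I$, then $v=\sum_iv_i$ satisfies
$$
 \sup_{aB}v(t)\leq C_\theta\int_{t-\theta}^t[v(\tau)]_{(a+1)B}\,d\tau.
$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\theta$. Put $Q(e)=(a+e)B\times(t-(1+e)\theta/2,t)$. Fix $0\leq e<e'\leq1$ and $l>0$, and let
$$
 D=(e'-e)^{-2},\qquad Q_j=Q(e+2^{-j}(e'-e)),\qquad l_j=(1-2^{-j})l.
$$
Let $Y_j$ be the integral of $\sum_i(v_i-l_j)_+^2$ over $Q_j$. Let $Z_j$ be the supremum of its integrals over the time slices of $Q_j$.

Choose a product $\zeta$ of a radial cutoff and a time cutoff, equal to one on $Q_{j+1}$ and zero near the parabolic boundary of $Q_j$. Where $v_i>l_{j+1}$, we have $v_i\leq2^{j+1}(v_i-l_j)$. Hence \eqref{e:dg} gives
$$
 Z_{j+1}+\sum_i\iint_{Q_j}\Gamma^S\bigl(\zeta(v_i-l_{j+1})_+\bigr)\,d\mu\,d\tau\leq C16^jDY_j.
$$
On each slice of $Q_j$, the set $\{v_i>l_{j+1}\}$ has measure at most $4^{j+1}Z_j/l^2$. By \eqref{e:fk},
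$$
 Y_{j+1}\leq C(4^jZ_j/l^2)^\nu16^jDY_j\leq C^jD^{1+\nu}l^{-2\nu}Y_{j-1}^{1+\nu},\qquad j\geq1.
$$
Thus $Y_{2j}\to0$ when $l^2$ is a large multiple of $D^{1+1/\nu}Y_0$. It follows that $v$ is bounded on $Q(1/2)$, and that
$$
 \sup_{Q(e)}v\leq CD^{(1+1/\nu)/2}\|v\|_{L^2(Q(e'))}
 \leq\frac12\sup_{Q(e')}v+CD^{1+1/\nu}\|v\|_{L^1(Q(1))}.
$$
Iterate along $e_j=(1-q^j)/2$, with $q<1$ close to one. This bounds $v$ on $Q(0)$. Continuity in time with values in $L^2$ extends the bound to time $t$.
\end{proof}

\begin{proposition}\label{p:weak}
Let $u\geq0$ solve $\partial_tu-L^Su=f$ in $5B\times I$, where $f\geq0$. If $0<\theta<1$, $s,t\in I$ and $\theta\rho^2\leq t-s\leq\rho^2/\theta$, then
$$
 \inf_{2B}u(t)\geq c_\theta\left([u(s)]_{2B}+\int_s^{(s+t)/2}[f(\tau)]_{2B}\,d\tau\right).
$$
\end{proposition}

\begin{proof}
Assume $\rho=1$. Let $U(t,s)$ be the Dirichlet propagator of $L^S$ on $4B$, and put
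$$
 \underline u(t)=U(t,s)u(s)+\int_s^tU(t,\tau)f(\tau)\,d\tau.
$$
The difference $\underline u-u$ solves the homogeneous equation and vanishes at time $s$. Its positive part belongs to $\F_0(4B)$ because $u\geq0$. Testing with this positive part gives $\underline u\leq u$. It therefore suffices to prove, for every $\theta$, that
\begin{equation}\label{e:dir}
 \inf_{2B}U(t,s)h\geq c_\theta[h]_{2B},\qquad h\geq0,\quad\theta\leq t-s\leq1/\theta.
\end{equation}
From now on we write $u(t)=U(t,s)h$ and take $s=0$.

First suppose that $h\geq1$ on a subset of $2B$ of measure at least $\delta\in(0,1]$. We claim that
\begin{equation}\label{e:grow}
 \inf_{2B}u(t)\geq c_{\delta,\theta},\qquad\theta\leq t\leq1/\theta.
\end{equation}
Fix $\eta$ as in \eqref{e:poin}. Applying \eqref{e:en} with $F(u)=(1-u)_+$ gives
$$
 \int\eta^2(1-u(t))_+^2\,d\mu\leq\int\eta^2\,d\mu-\delta+Ct.
$$
For $\gamma>0$ we have $1-(1-u)_+^2\leq2\gamma+\mathbf1_{\{u\geq\gamma\}}$. So there are $\gamma,t_*\in(0,1)$, depending on $\delta$, such that
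\begin{equation}\label{e:mass}
 \int_{\{u(t)\geq\gamma\}}\eta^2\,d\mu\geq\delta/4,\qquad0\leq t\leq t_*.
\end{equation}

Let $\Phi(y)=y-1-\log y$ for $0<y\leq1$, and $\Phi(y)=0$ for $y\geq1$. For $\varepsilon>0$ put $\Psi(y)=\Phi(\varepsilon+y/\gamma)$ on $[0,\infty)$, extended by its tangent line to $y<0$. Then $(\Psi')^2\leq\Psi''$ on $[0,\infty)$. The function $v=\Psi(u)$ vanishes where $u\geq\gamma$. By \eqref{e:poin} and \eqref{e:mass},
$$
 \int\eta^2v^2\,d\mu\leq C_\delta\int\eta^2\Gamma^S(v)\,d\mu.
$$
Use \eqref{e:en} with $H=\Psi$ and $K=1$. The function $J(t)=\int\eta^2v(t)\,d\mu$ satisfies $J'\leq C-c_\delta J^2$ on $(0,t_*)$. Therefore $J(t)\leq C_\delta/t$, uniformly in $\varepsilon$.

The choice $F=(\Psi-l)_+$ in \eqref{e:en} shows that $v$ satisfies \eqref{e:dg}. By Lemma~\ref{l:dg}, $v(t)\leq C_{\delta,t_0}$ on $2B$ for $0<t_0\leq t\leq t_*$. Letting $\varepsilon\to0$ gives $u(t)\geq c_{\delta,t_0}$ there. For $t>t_*$, divide $(0,t)$ into $\lceil t/t_*\rceil$ equal intervals and repeat the argument on each. This proves \eqref{e:grow}.

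For \eqref{e:dir}, we may assume that $h$ is supported in $2B$ and $\int h\,d\mu=1$. Apply \eqref{e:grow} to the adjoint propagator:
$$
 \int_{2B}u(t/2)\,d\mu=\int h\,U(t/2,0)^*\mathbf1_{2B}\,d\mu\geq c_\theta.
$$
Lemma~\ref{l:dg} and contractivity on $L^1$ give $u(t/2)\leq C_\theta$ on $2B$. Hence $u(t/2)\geq c'_\theta$ on a subset of $2B$ of measure at least $c'_\theta$. A last application of \eqref{e:grow}, on $(t/2,t)$, gives \eqref{e:dir}.
\end{proof}

\subsection{Coupling between reflected balls}

A solution of \eqref{e:pde} in $\Orb(5B)\times I$ satisfies
\begin{equation}\label{e:split}
 \partial_tu-L^Su=2\sum_{\alpha\notin S}b_\alpha\frac{u\circ\sigma_\alpha-u}{\ell_\alpha^2}
 \qquad\text{in }5B\times I.
\end{equation}
The next proposition is the main step. Its two estimates carry the same weights.

\begin{proposition}\label{p:orb}
Let $u$ solve \eqref{e:pde} in $\Orb(5B)\times I$. If $[t-\rho^2,t]\subset I$, then
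\begin{equation}\label{e:up}
 \sup_B|u(t)|\leq\frac C{\rho^2}\sum_{g\in G}\Lambda_\rho(z,g)\int_{t-\rho^2}^t[\,|u(\tau)|\,]_{2gB}\,d\tau.
\end{equation}
If $u\geq0$, $s,t\in I$ and $\theta\rho^2\leq t-s\leq\rho^2/\theta$, then
\begin{equation}\label{e:low}
 \inf_{2gB}u(t)\geq c_\theta\Lambda_\rho(z,g)[u(s)]_{2B},\qquad g\in G.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\rho=1$, and put $\lambda_g=\Lambda_1(z,g)$ and $u_g=\lambda_g\,u\circ g$. The element $g\sigma_\alpha$ is $g$ followed by the reflection $\sigma_{g\alpha}$, which moves $gz$ by $\ell_\alpha(z)$. Thus $\lambda_g\leq(1+\ell_\alpha(z))^2\lambda_{g\sigma_\alpha}$. By \eqref{e:far},
$$
 \frac{\lambda_g|u\circ g\circ\sigma_\alpha|}{\ell_\alpha^2}\leq C|u_{g\sigma_\alpha}|
 \quad\text{on }5B,\qquad\alpha\notin S.
$$
Apply \eqref{e:split} to $u\circ g$, with the transformed coefficients. Each $u_g$ then solves an equation of type $L^S$ whose source is bounded by $C\max_h|u_h|$. Use \eqref{e:en} with $F(y)=(|y|-l)_+$ and sum over $g$. Since
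$$
 \max_h|u_h|\sum_g(|u_g|-l)_+\leq|G|\sum_hu_h^2\mathbf1_{\{|u_h|>l\}},
$$
the functions $|u_g|$ satisfy \eqref{e:dg}. Lemma~\ref{l:dg} gives \eqref{e:up}.

Now let $u\geq0$. By \eqref{e:far} and \eqref{e:split}, for a suitable $C_0$ the function $e^{C_0(\tau-s)}u(\tau)$ solves an equation of type $L^S$ with a nonnegative source. For $\tau\geq s$, this source is at least $c\sum_{\alpha\notin S}\ell_\alpha(z)^{-2}u\circ\sigma_\alpha$. Proposition~\ref{p:weak} gives
\begin{equation}\label{e:step}
 \inf_{2B}u(t)\geq c_\theta\left([u(s)]_{2B}
 +\sum_{\alpha\notin S}\frac1{\ell_\alpha(z)^2}\int_s^{(s+t)/2}[u(\tau)]_{2\sigma_\alpha B}\,d\tau\right).
\end{equation}
The first term proves \eqref{e:low} for $g=\mathrm{id}$. Apply that case to $\sigma_\alpha B$ at the times $\tau\geq s+(t-s)/4$, and insert it in the second term. We obtain
$$
 \inf_{2B}u(t)\geq c_\theta(1+\ell_\alpha(z))^{-2}[u(s)]_{2\sigma_\alpha B}.
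$$
This also holds for $\alpha\in S$, since then $\sigma_\alpha B=B$. It holds equally for every image of $B$. Take an optimal chain in \eqref{e:lam} with $m<|G|$ steps, and allow time $(t-s)/m$ for each step. The product of the resulting inequalities is \eqref{e:low}.
\end{proof}

\subsection{Oscillation and chaining}

Fix $t_0$, and write $Q(x,s)=B(x,s)\times(t_0-s^2,t_0)$.

\begin{lemma}\label{l:osc}
There is $\vartheta\in(0,1)$ with the following property. Let $u$ solve $\partial_tu-L^Su=f$ in $Q(z,5\rho)$, and suppose that $\mathcal N=\|u\|_\infty+\rho^2\|f\|_\infty$ is finite. Then
$$
 \osc_{Q(x,s)}u\leq C(s/\rho)^\vartheta\mathcal N,\qquad x\in B,\quad0<s\leq\rho.
$$
\end{lemma}

\begin{proof}
Let $z'$ be the projection of $x$ onto $\bigcap_{\alpha\in S}\alpha^\perp$, and put $D=\|x-z'\|<\rho$. For $s\leq\rho/2$ the ball $B(z',s)$ is adapted, with the same set $S$. Let $\omega(s)=\osc_{Q(z',s)}u$. Consider the two functions
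$$
 u-\inf_{Q(z',5s)}u,\qquad\sup_{Q(z',5s)}u-u.
$$
One of them has average at least $\omega(5s)/2$ over $B(z',2s)$ at time $t_0-2s^2$. Adding $(t-t_0+25s^2)\|f\|_\infty$ to it makes its source nonnegative. Proposition~\ref{p:weak} yields
$$
 \omega(s)\leq(1-c)\omega(5s)+25s^2\|f\|_\infty.
$$
By iteration, there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{e:cen}
 \omega(s)\leq C(s/\rho)^\vartheta\mathcal N,\qquad0<s\leq2\rho.
\end{equation}
Since $Q(x,s)\subset Q(z',s+D)$, this proves the lemma when $s\geq\varepsilon_0D/8$. In particular it settles the case $S=\emptyset$, where $D=0$.

For smaller $s$ we use induction on $|S|$. Lemma~\ref{l:cov}, applied to $(x,D/8)$, gives an adapted ball $B(z'',\rho'')$ with $s<\rho''\simeq D$. Its set of roots $S''$ is a proper subset of $S$, because $z''\in8B$ and $\|x-z''\|<D$. Also $Q(z'',5\rho'')\subset Q(z',2D)$, and the larger cylinder is invariant under $\sigma_\alpha$ for $\alpha\in S$.

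Subtract a constant so that $|u|\leq\omega(2D)$ on the larger cylinder. On the smaller one, $u$ solves an equation of type $L^{S''}$ with source bounded by $\|f\|_\infty+CD^{-2}\omega(2D)$. The induction hypothesis and \eqref{e:cen} give
$$
 \osc_{Q(x,s)}u\leq C(s/D)^\vartheta\bigl(\omega(2D)+D^2\|f\|_\infty\bigr)\leq C(s/\rho)^\vartheta\mathcal N.
$$
There are at most $|R_+|$ induction steps, so the constant stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Solutions are locally bounded by \eqref{e:up} and Lemma~\ref{l:cov}. By \eqref{e:split} and Lemma~\ref{l:osc}, they have continuous versions.

Now let $B=B(x_0,r)$ and $x\in B$. Let $B'=B(z,\rho)$ be the adapted ball given by Lemma~\ref{l:cov} for $(x,r/8)$. Then $5B'\subset2B$, and $\Lambda_\rho(z,g)\simeq\Lambda_r(x_0,g)$ by \eqref{e:l2}. For $\alpha\notin S$, we have $\rho^2\ell_\alpha^{-2}\leq C\Lambda_r(x_0,\sigma_\alpha)$ on $5B'$. So, for equation \eqref{e:split}, the quantity $\mathcal N$ is at most a constant times the maximum in \eqref{e:hol}. Lemma~\ref{l:osc} proves \eqref{e:hol}.

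Suppose $u\geq0$. Let $s\geq r^2$ and $s+\theta r^2\leq t<4r^2$, and put $t'=(s+t)/2$. Apply \eqref{e:up} to $gB'$. By \eqref{e:l1}, its weights satisfy $\Lambda_\rho(gz,h)=\Lambda_\rho(hgz,h^{-1})$. Thus \eqref{e:low}, applied from $hgB'$ to $gB'$, bounds every term:
$$
 u(gx,s)\leq\frac C{\rho^2}\sum_h\Lambda_\rho(gz,h)\int_{s-\rho^2}^s[u(\tau)]_{2hgB'}\,d\tau
 \leq C_\theta\inf_{2gB'}u(t').
$$
Use \eqref{e:low} once more, from $gB'$ to $B'$ on $(t',t)$. This gives
$$
 \Lambda_r(x_0,g)u(gx,s)\leq C_\theta u(x',t),\qquad\|x'-x\|\leq\varepsilon_0r/8.
$$
Any $y\in B$ is joined to $x$ by boundedly many steps of this length inside $B$. Apply the last inequality with $g$ in the first step and with $\mathrm{id}$ in the others, dividing the available time equally. This proves \eqref{e:har}.
\end{proof}

\section{Heat kernel bounds and their converse}\label{sec:4}

\subsection{Weighted estimates}

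Fix $s<t$, and put $r=\sqrt{t-s}$ and $t'=(s+t)/2$. By \eqref{e:up} and \eqref{e:hol}, there are $k_x,k_y^*\in L^2(\mu)$, continuous in $x$ and $y$, such that
$$
 P(t,t')h(x)=\int k_xh\,d\mu,\qquad P(t',s)^*h(y)=\int k_y^*h\,d\mu.
$$
Then $p(t,x;s,y)=\int k_xk_y^*\,d\mu$ is the continuous kernel of $P(t,s)$. It is nonnegative, satisfies the Chapman--Kolmogorov equation, and solves \eqref{e:pde} in $(x,t)$.

We use Davies's method with weights that may change by a large factor under a reflection.

\begin{lemma}\label{l:dav}
Let $a\geq1/r$. Let $\phi>0$ be bounded above and away from zero, and suppose that
\begin{equation}\label{e:wt}
 |\log\phi(x)-\log\phi(x')|\leq a\|x-x'\|,\qquad\Lambda_r(x,g)\phi(x)\leq\phi(gx)
\end{equation}
for all $x,x'$ and $g$. Then
$$
 p(t,x;s,y)\leq\frac{Ce^{Ca^2r^2}}{\sqrt{V(x,r)V(y,r)}}\,\frac{\phi(x)}{\phi(y)}.
$$
\end{lemma}

\begin{proof}
By \eqref{e:l1}, the weight $1/\phi$ also satisfies \eqref{e:wt}. Write $\widetilde\phi=\phi\circ\sigma_\alpha$ and $\widetilde u=u\circ\sigma_\alpha$. Both $\phi/\widetilde\phi$ and its reciprocal are at most $(1+\ell_\alpha/r)^2$. Hence $(\phi-\widetilde\phi)^2\leq4r^{-2}\ell_\alpha^2\phi\widetilde\phi$. We also have the identity
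$$
 (u-\widetilde u)(\phi^2u-\widetilde\phi^2\widetilde u)
 =(\phi u-\widetilde\phi\widetilde u)^2-(\phi-\widetilde\phi)^2u\widetilde u.
$$
So the reflection terms in $\E_\tau(u,\phi^2u)$ are at least $-Cr^{-2}\|\phi u\|_2^2$. The gradient term is at least $-Ca^2\|\phi u\|_2^2$. For $u(\tau)=P(\tau,t')h$, Gronwall's inequality gives
$$
 \|\phi u(\tau)\|_2\leq e^{Ca^2r^2}\|\phi h\|_2,\qquad t'\leq\tau\leq t.
$$

Let $B=B(z,\rho)$ be the adapted ball for $(x,r/2)$. By \eqref{e:wt}, $\Lambda_\rho(z,g)\phi(x)\leq e^{3a\rho}\phi$ on $2gB$. Thus \eqref{e:up} implies
$$
 \phi(x)|u(x,t)|\leq Ce^{Ca^2r^2}V(x,r)^{-1/2}\|\phi h\|_2.
$$
Equivalently, $\|k_x/\phi\|_2\leq Ce^{Ca^2r^2}V(x,r)^{-1/2}/\phi(x)$. The same bound holds for $k_y^*$, and with $1/\phi$ in place of $\phi$. The inequality $p(t,x;s,y)\leq\|\phi k_x\|_2\|k_y^*/\phi\|_2$ finishes the proof.
\end{proof}

\subsection{Two-sided bounds}

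\begin{proof}[Proof of Theorem~\ref{t:ker}]
Fix $y$ and $\beta\geq0$, and define
$$
 \phi(\xi)=e^{-\beta d(\xi,y)}\max_{h\in G}\Lambda_r(\xi,h)e^{-\|h\xi-y\|/r}.
$$
Then $\phi\leq\phi(y)=1$. By \eqref{e:l1} and \eqref{e:l2}, condition \eqref{e:wt} holds with $a=\beta+C/r$. Apply Lemma~\ref{l:dav} to $\max(\phi,\varepsilon)$ and let $\varepsilon\to0$:
$$
 p(t,gx;s,y)\leq Ce^{C\beta^2r^2}\bigl(V(x,r)V(y,r)\bigr)^{-1/2}\phi(gx).
$$
Let $x$ and $y$ lie in one closed chamber. Then $\|x-hx\|\leq2\|hx-y\|$ for all $h\in G$, so \eqref{e:l3} gives $e^{-\|hx-y\|/r}\leq C\Lambda_r(x,h)$. By \eqref{e:l1},
$$
 \Lambda_r(gx,hg^{-1})e^{-\|hx-y\|/r}\leq C\Lambda_r(hx,gh^{-1})\Lambda_r(x,h)\leq C\Lambda_r(x,g).
$$
Therefore $\phi(gx)\leq C\Lambda_r(x,g)e^{-\beta\|x-y\|}$. Take $\beta$ to be a small multiple of $\|x-y\|/r^2$, and absorb the ratio of the two volumes into the Gaussian. This proves the upper bound.

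For the lower bound, take the adapted ball for $(x,r)$. Apply \eqref{e:low} to $P(\cdot,s)h$ for arbitrary $h\geq0$; the initial time $s$ is allowed by continuity in $L^2$. We obtain
\begin{equation}\label{e:near}
 p(t,gx;s,y)\geq c\,\frac{\Lambda_r(x,g)}{V(x,r)},\qquad\|x-y\|\leq\varepsilon_0r.
\end{equation}
For general $y$, divide $(s,t)$ and the segment from $y$ to $x$ into $m\simeq1+\|x-y\|^2/r^2$ equal parts. Choose $m$ so that the spatial steps are at most $\varepsilon_0r/(3\sqrt m)$. Restrict the Chapman--Kolmogorov integrals to balls of that radius about the intermediate points. By \eqref{e:near} with $g=\mathrm{id}$, and doubling,
$$
 p(t,x;s,y)\geq\frac{c^m}{V(x,r)}\geq\frac c{V(x,r)}e^{-C\|x-y\|^2/r^2}.
$$
Use this bound on $(s,t')$ and \eqref{e:near} on $(t',t)$, integrating over $B(x,\varepsilon_0r/2)$. The lower bound in \eqref{e:two} follows.

Finally, let $u=P(\cdot,s)h$ with $h\in C_c^\infty$. Test the equation with a radial cutoff that equals one on $B(0,K)$ and vanishes outside $B(0,2K)$. The reflection terms vanish, and the remaining term involves $\nabla u$ only on the annulus between these balls. By \eqref{e:en} with $S=R_+$ and an annular cutoff, and by the upper bound, that term tends to zero as $K\to\infty$. Hence $\int u(t)\,d\mu=\int h\,d\mu$. The same argument applies to the adjoint, so $p$ has integral one in both variables.
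\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conv}]
Theorem~\ref{t:ker} gives one direction. Conversely, suppose that the kernel $p_t$ of $P_t$ satisfies \eqref{e:two}. So does the kernel $h_t$ of $e^{t\Delta_\kappa}$. By \eqref{e:l2} and doubling,
\begin{equation}\label{e:cmp}
 C^{-1}h_{t/C}\leq p_t\leq Ch_{Ct}.
\end{equation}
Since $P_t1=1$, the Dirichlet form of $(P_t)$ is
$$
 \mathcal Q(u,u)=\lim_{t\to0}\frac1{2t}\iint|u(x)-u(y)|^2p_t(x,y)\,d\mu(x)\,d\mu(y).
$$
Thus $\mathcal Q$ has domain $\F$ and $\mathcal Q(u,u)\simeq\int\Gamma(u)\,d\mu$. The Beurling--Deny formula \cite[Theorem~3.2.3]{FOT} provides Radon measures $m_{ij}=m_{ji}$, $J$ and $k$, with $J$ symmetric, such that for $u\in C_c^\infty$,
$$
 \mathcal Q(u,u)=\sum_{i,j}\int\partial_iu\,\partial_ju\,dm_{ij}
 +\iint_{x\ne y}|u(x)-u(y)|^2\,dJ+\int u^2\,dk.
$$

For nonnegative $u,v\in C_c^\infty$ with disjoint supports,
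$$
 2\iint u(x)v(y)\,dJ=\lim_{t\to0}t^{-1}\int uP_tv\,d\mu.
$$
By \eqref{e:cmp}, $J$ is comparable to the jump measure of $\Delta_\kappa$. Its density on the graph of each $\sigma_\alpha$ therefore gives a function $b_\alpha$ as in \eqref{e:ell}.

Let $\eta$ be a radial cutoff equal to one on a ball about the origin that contains the support of $u$ in its interior. The upper bound gives
$$
 \int u\,dk=\mathcal Q(u,\eta)=\lim_{t\to0}t^{-1}\int uP_t(1-\eta)\,d\mu=0.
$$
So $k=0$. Lastly, apply the comparison of forms to $\varphi\cos(n\langle\xi,x\rangle)$ and $\varphi\sin(n\langle\xi,x\rangle)$, where $\varphi\in C_c^\infty$. Add, divide by $n^2$ and let $n\to\infty$. The reflection terms disappear by dominated convergence, and $\sum\xi_i\xi_jm_{ij}\simeq\|\xi\|^2\mu$. Hence $m_{ij}=a_{ij}\mu$ with $A=(a_{ij})$ as required.
\end{proof}

\section{Maximal regularity in BMO}\label{sec:5}

In this section the coefficients do not depend on time. Let $p_\tau$ be the kernel of $e^{\tau L}$, and let $q_\tau=\partial_\tau p_\tau$. Write
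$$
 \mathcal G_\tau^\gamma(x,y)=\frac{e^{-cd(x,y)^2/\tau}}{V(x,\sqrt\tau)}
 \left(1+\frac{\|x-y\|}{\sqrt\tau}\right)^{-\gamma},
$$
where $c$ may decrease from line to line. By \eqref{e:two} and \eqref{e:l3}, $p_\tau\leq C\mathcal G_\tau^2$.

\begin{lemma}\label{l:q}
We have $|q_\tau|\leq C\tau^{-1}\mathcal G_\tau^1$. If $\|x-x'\|\leq\sqrt\tau$, then
$$
 |q_\tau(x,y)-q_\tau(x',y)|\leq\frac C\tau\left(\frac{\|x-x'\|}{\sqrt\tau}\right)^{\vartheta/2}\mathcal G_\tau^{1/2}(x,y).
$$
\end{lemma}

\begin{proof}
The form is sectorial, so $e^{\tau L}$ is a bounded analytic semigroup on $L^2(\mu)$. Put $W=(V(x,\sqrt\tau)V(y,\sqrt\tau))^{-1/2}$. For $\tau\leq s\leq2\tau$,
$$
 p_s(x,y)=\int p_{\tau/4}(x,\cdot)\,e^{(s-\tau/2)L}p_{\tau/4}(\cdot,y)\,d\mu.
$$
Hence $|\partial_s^2p_s(x,y)|\leq C\tau^{-2}W$. In the same range $p_s(x,y)\leq CWD^2$, where
$$
 D=(1+\|x-y\|/\sqrt\tau)^{-1}e^{-cd(x,y)^2/\tau}\leq1.
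$$
Taylor's formula with increment $\tau D$ gives $|q_\tau(x,y)|\leq CWD/\tau$. This is the first bound.

The function $(x,\tau)\mapsto q_\tau(x,y)$ solves \eqref{e:pde}. By \eqref{e:hol} and the first bound, the difference in the statement is at most $C\tau^{-1}(\|x-x'\|/\sqrt\tau)^\vartheta\mathcal G_\tau^0(x,y)$. It is also at most $C\tau^{-1}\mathcal G_\tau^1(x,y)$. Take the geometric mean.
\end{proof}

Let $\mathcal H=L^2(0,\infty)$. We use two facts from \cite[Lemmas~2.2 and 2.3]{HLWW}, valid whenever $\|f\|_*<\infty$. First, for $K\geq1$, the function $f-[f(t)]_{B(0,1)}$ has norm at most $CK^{\mathbf N/2}(1+\log K)\|f\|_*$ in $L^2(B(0,K),\mu;\mathcal H)$. Second, for $\gamma,c,s>0$ and $x\in B=B(x_0,r)$,
\begin{equation}\label{e:mean}
\begin{split}
 &\int\frac{e^{-cd(x,y)^2/s^2}}{V(x,s)}\left(1+\frac{\|x-y\|}{\max(r,s)}\right)^{-\gamma}
 \bigl\|f(y,\cdot)-[f]_{4B}\bigr\|_{\mathcal H}\,d\mu(y)\\
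 &\hspace{6cm}\leq C_{\gamma,c}\bigl(1+|\log(s/r)|\bigr)\|f\|_*.
\end{split}
\end{equation}
Given Lemma~\ref{l:q}, the remaining argument is the splitting in \cite[Appendix~A]{HLWW}, which is credited there to Duong, Li, Wu and Yan.

\begin{proof}[Proof of Theorem~\ref{t:bmo}]
Since $e^{\tau L}1=1$, a force $a(t)$ has Duhamel integral $\int_0^ta$. We may thus assume that $[f(t)]_{B(0,1)}=0$ and $\|f\|_*=1$.

Let $u_K$ be the solution with force $f\mathbf1_{B(0,K)}\in L^2$. The Gaussian bound and the growth of $f$ show that $u-u_K\to0$ uniformly on bounded sets. For $K'>K$, the difference $u_{K'}-u_K$ solves \eqref{e:pde} on $B(0,K)$. By \eqref{e:en}, the convergence also holds in local energy. Hence $u$ is a solution with $u(0)=0$.

Fix $B=B(x_0,r)$. Write $f=[f(t)]_{4B}+f_0+f_1$, where $f_0$ is supported in $4B$ and $f_1$ outside it. Let $u^{(0)}$ and $u^{(1)}$ be the Duhamel integrals of $f_0$ and $f_1$. Bounded analytic semigroups on Hilbert spaces have maximal $L^2$-regularity \cite{dS}. Therefore
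$$
 \|\partial_tu^{(0)}\|_{L^2(\mu;\mathcal H)}^2\leq C\|f_0\|_{L^2(\mu;\mathcal H)}^2\leq C\mu(B).
$$
Extend $f_1$ by zero to negative times. For $x\in B$, put
$$
 W_\tau(x)=\int q_\tau(x,y)f_1(y,\cdot-\tau)\,d\mu(y)\in\mathcal H.
$$
On the support of $f_1$ we have $\|x-y\|\geq3r$. Lemma~\ref{l:q} and \eqref{e:mean} give
\begin{align*}
 \|W_\tau(x)\|_{\mathcal H}&\leq\frac C\tau\min\Bigl(1,\frac{\sqrt\tau}r\Bigr)\Bigl(1+\Bigl|\log\frac{\sqrt\tau}r\Bigr|\Bigr),&&\tau>0,\\
 \|W_\tau(x)-W_\tau(x_0)\|_{\mathcal H}&\leq\frac C\tau\Bigl(\frac r{\sqrt\tau}\Bigr)^{\vartheta/2}\Bigl(1+\log\frac{\sqrt\tau}r\Bigr),&&\tau\geq r^2.
\end{align*}
In the same way, $\int p_\tau(x,y)f_1(y,\cdot)\,d\mu(y)\to0$ in $\mathcal H$ as $\tau\to0$. By Fubini's theorem, $\partial_tu^{(1)}(x,\cdot)=\int_0^\infty W_\tau(x)\,d\tau$ in $L^2(0,T)$ for every $T$; only $\tau<T$ contributes.

Subtract $\int_{r^2}^\infty W_\tau(x_0)\,d\tau$, which depends on time alone. The two bounds show that the remainder has norm at most $C$ in $\mathcal H$, uniformly for $x\in B$. The spatial average minimizes the mean-square deviation, so $\|\partial_tu\|_*\leq C$. The bound for $Lu=\partial_tu-f$ follows.
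\end{proof}

\section{Coefficients between Dunkl operators}\label{sec:6}

Recall that $\Delta_\kappa=\sum_jT_j^2$, where $\nabla_\kappa=(T_1,\dots,T_N)$ is given by
$$
 \nabla_\kappa u=\nabla u+\sum_{\alpha\in R_+}\kappa(\alpha)\,\alpha\,\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle}.
$$
The form $\int\langle A\nabla_\kappa u,\nabla_\kappa u\rangle\,d\mu$ is comparable to \eqref{e:form}. Its solutions can nevertheless be unbounded.

\begin{proposition}\label{p:ex}
Let $N\geq3$ and $R\ne\emptyset$. There are a real symmetric, bounded, uniformly elliptic matrix $A(x)$ and a function $u$, locally in $\F$ and unbounded near the origin, such that
$$
 \int\langle A\nabla_\kappa u,\nabla_\kappa\varphi\rangle\,d\mu=0,\qquad\varphi\in C_c^\infty(\R^N).
$$
\end{proposition}

\begin{proof}
Put $n=|R_+|$, $\gamma=\sum_{\alpha\in R_+}\kappa(\alpha)$ and $\pi(x)=\prod_{\alpha\in R_+}\langle\alpha,x\rangle$. The polynomial $\pi$ is alternating of least degree, so $\Delta_\kappa\pi=0$. Choose $0<\beta<\min(2\gamma,N-2)$, let $m=-n-\beta$, and define
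$$
 u=\|x\|^m\pi,\qquad A=I+(a-1)\frac{x\otimes x}{\|x\|^2},\qquad
 a=\frac{(n+2\gamma)(n+N-2)}{(2\gamma-\beta)(N-2-\beta)}>0.
$$
If $\psi$ is alternating and homogeneous of degree $l$, then away from the origin
$$
 \langle x,\nabla_\kappa\psi\rangle=(l+2\gamma)\psi,\qquad\sum_jT_j(x_j\psi)=(l+N)\psi.
$$
The product rule holds when one factor is radial. Therefore
$$
 A\nabla_\kappa u=\|x\|^m\nabla_\kappa\pi+\bigl(a(2\gamma-\beta)-n-2\gamma\bigr)\|x\|^{m-2}\pi\,x.
$$
The Dunkl divergence of this field is $\|x\|^{m-2}\pi$ times
$$
 -(n+\beta)(n+2\gamma)+\bigl(a(2\gamma-\beta)-n-2\gamma\bigr)(N-2-\beta),
$$
and this number is zero by the choice of $a$.

The function $u$ is smooth away from the origin and homogeneous of degree $-\beta$. Since $2\beta<\mathbf N-2$, its radial cutoffs at distance $\varepsilon$ from the origin converge to it in local energy. Cutting off the test function in the same way produces an error $O(\varepsilon^{\mathbf N-2-\beta})$. Thus the equation holds across the origin, where $u$ is unbounded.
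\end{proof}

\end{document}
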